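\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\OH}{\Omega_{\mathcal H}}

\begin{document}

\title[Integral means and the Forelli--Rudin phenomenon]{Integral means and endpoint estimates for the Forelli--Rudin operators: a short proof in the hypersingular case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_{a,b,c}$ be the integral operator on the unit disc with kernel $(1-|z|^2)^a(1-|w|^2)^b(1-z\overline w)^{-c}$, and let $S_{a,b,c}$ be the operator whose kernel is the modulus of this one. Hu, Wang, Zhang and Zhou recently classified the weak-type and restricted weak-type $(p,q)$ estimates for these operators when $p>q$. They showed that, for suitable parameters, the two operators differ at the weak-type level exactly when $p\le2$, and at the restricted weak-type level exactly when $p<\infty$.

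We give a short, self-contained proof of the whole classification, for all real $a,b,c$, by estimating the operators on circles centered at the origin. The bounds for $S_{a,b,c}$ follow from Young's and H\"older's inequalities. The two additional bounds for $T_{a,b,c}$ follow from the Riesz--Thorin theorem and from M.~Riesz's projection theorem. Every counterexample is a sum of monomials restricted to annuli. The proof extends to the unit ball of $\C^n$.
\end{abstract}

\subjclass[2020]{Primary 32A25; Secondary 30H10, 30H20, 46E30}
\keywords{Forelli--Rudin operators, weak-type estimates, Lorentz spaces, integral means, lacunary polynomials}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec1}

The aim of this paper is to give a short proof of a recent theorem of Hu, Wang, Zhang and Zhou \cite{HWZZ}, which locates the endpoint estimates that can detect the cancellation in a Bergman-type kernel. Let $dA$ be normalized area measure on the unit disc $\D$, and let $a,b,c\in\R$. The theorem compares the \emph{Forelli--Rudin operator}
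\[
T_{a,b,c}f(z):=(1-|z|^2)^a\int_\D\frac{(1-|w|^2)^b}{(1-z\overline w)^c}f(w)\,dA(w)
\]
with the positive operator
\[
S_{a,b,c}f(z):=(1-|z|^2)^a\int_\D\frac{(1-|w|^2)^b}{|1-z\overline w|^c}f(w)\,dA(w),
\]
for exponents in the \emph{hypersingular regime}
\[
\OH:=\{(p,q):1\le q<p\le\infty\}.
\]

Operators of this kind originate in \cite{FR}. Their $L^p$--$L^q$ bounds were found by Cheng, Fang, Wang and Yu \cite{CFWY} for $a=b=0$, and general parameters were treated by Kaptano\u glu and \"Ureyen \cite{KU} and by Zhao and Zhou \cite{ZZ}. At the strong-type level, $T_{a,b,c}$ and $S_{a,b,c}$ cannot be told apart in $\OH$. Hu and Zhou \cite{HZ} proved weak-type estimates on the boundary of the strong-type region for $a=b=0$, and asked what happens in general. The answer, given in \cite{HWZZ}, is that the two operators can then behave differently.

\begin{defn}[\cite{HWZZ}]
Fix $a,b,c\in\R$. A pair $(p,q)$ is a \emph{weak-type Forelli--Rudin pair} if exactly one of $T_{a,b,c}$ and $S_{a,b,c}$ is of weak type $(p,q)$. \emph{Restricted weak-type Forelli--Rudin pairs} are defined in the same way. The existence of such a pair is called the \emph{Forelli--Rudin phenomenon}.
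\end{defn}

Since $|T_{a,b,c}f|\le S_{a,b,c}|f|$, the bounded operator at such a pair is always $T_{a,b,c}$. The main result of \cite{HWZZ} consists of the next two statements.

\begin{thm}[{\cite[Theorem 1.4]{HWZZ}}]\label{thm:global}
As $a,b,c$ range over $\R$, the weak-type and the restricted weak-type Forelli--Rudin pairs in $\OH$ fill out, respectively, the sets
\[
\mathcal{FR}_w=\{(p,q)\in\OH:1<p\le2\}
\qquad\text{and}\qquad
\mathcal{FR}_{rw}=\{(p,q)\in\OH:p\ne\infty\}.
\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{HWZZ}}]\label{thm:param}
Fix $a,b,c\in\R$.
\begin{enumerate}
\item[(i)] There is a weak-type Forelli--Rudin pair in $\OH$ if and only if
\[
c>1\qquad\text{and}\qquad \tfrac12\le2-c+b<-a\le1.
\]
In that case the only such pair is given by $(1/p,1/q)=(2-c+b,-a)$.
\item[(ii)] There is a restricted weak-type Forelli--Rudin pair in $\OH$ if and only if
\[
c=1\qquad\text{and}\qquad 0<b+1<-a\le1.
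\]
In that case the only such pair is given by $(1/p,1/q)=(b+1,-a)$.
\end{enumerate}
\end{thm}

As in \cite{HWZZ}, both theorems will be read off from a complete classification. We state it in terms of the three numbers
\begin{equation}\label{eq:abg}
\alpha:=a+\frac1q,\qquad \beta:=b+1-\frac1p,\qquad \gamma:=c-1,
\end{equation}
and the condition
\begin{equation}\tag{$\mathbf N$}\label{eq:N}
\alpha\ge0,\qquad\beta\ge0,\qquad\alpha+\beta\ge\gamma.
\end{equation}

\begin{thm}\label{thm:class}
Let $a,b,c\in\R$ and $(p,q)\in\OH$, and write $T=T_{a,b,c}$ and $S=S_{a,b,c}$.
\begin{enumerate}
\item[(a)] \textbf{(Weak type)} If \eqref{eq:N} fails or $\beta=0$, then neither operator is of weak type $(p,q)$. Otherwise both are, except when
\begin{equation}\tag{$\mathbf P_1$}\label{eq:P1}
\alpha=0,\qquad\beta=\gamma>0.
\end{equation}
Under \eqref{eq:P1}, $S$ is not of weak type $(p,q)$, and $T$ is of weak type $(p,q)$ if and only if $p\le2$.
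\item[(b)] \textbf{(Restricted weak type, $p<\infty$)} If \eqref{eq:N} fails, then neither operator is of restricted weak type $(p,q)$. Otherwise both are, except when
\begin{equation}\tag{$\mathbf P_2$}\label{eq:P2}
\alpha=\beta=\gamma=0.
\end{equation}
Under \eqref{eq:P2}, $T$ is of restricted weak type $(p,q)$ and $S$ is not.
\item[(c)] \textbf{(Restricted weak type, $p=\infty$)} For each of the two operators, restricted weak type $(\infty,q)$ is equivalent to weak type $(\infty,q)$.
\end{enumerate}
\end{thm}

\begin{rem}
In the $(1/p,1/q)$-plane, the equations $\alpha=0$, $\beta=0$ and $\alpha+\beta=\gamma$ describe what \cite{HWZZ} calls the horizontal cut-off line, the vertical cut-off line and the critical line. Thus \eqref{eq:P1} is the critical--horizontal intersection, and \eqref{eq:P2} is a common point of all three lines. The case analysis in \cite[Sections 3, 10 and 12]{HWZZ} is carried out for $0<c-a-b-2\le1$. Theorem~\ref{thm:class} collects those cases in one statement and does not need this restriction.
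\end{rem}

\subsection{Highlights of the proof and relation to earlier work}

The proof in \cite{HWZZ} runs through five main cases and two minor ones. It uses sparse domination, dyadic Carleson embeddings, a random construction on Carleson tents, an embedding of Hardy spaces into Bergman spaces, and the strong-type theorem of \cite{ZZ}. The proof below invokes none of these. It rests on three points.

\begin{enumerate}
\item[(a)] \emph{There is room for an exponent $r$ with $q<r<p$.} The $L^r$ means over circles control the $L^{q,\infty}$ quasi-norm, and they are controlled by the $L^p$ and $L^{p,1}$ norms. From one circle to another, $S$ acts by convolution. All the bounds for $S$ therefore reduce to H\"older's inequality on $(0,1)$. This replaces \cite[Sections 6--8]{HWZZ}.
\item[(b)] \emph{Cancellation is a property of these convolutions.} Under \eqref{eq:P1} it enters through Parseval's identity. Under \eqref{eq:P2} the convolution is a Cauchy integral, and M.~Riesz's theorem takes the place of Young's inequality.
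\item[(c)] \emph{Monomials on annuli give all the counterexamples.} Under \eqref{eq:P1}, a sum of $N$ normalized pieces has $L^p$ norm at most $N^{1/p}$. Radial pieces produce an output of size at least of order $N$ under $S$, and lacunary pieces produce one of size at least of order $N^{1/2}$ under $T$. This accounts for the threshold $p=2$.
\end{enumerate}

Several ingredients come from earlier work. Lemma~\ref{lem:means}(i) and its proof are those of the weak-type Hardy estimate \cite[Lemma 5.5]{HWZZ}; our observation is that holomorphy plays no role in it, so that it applies to $S$ as well. A related comparison between the weak $L^1$ norm of $h(z)/(1-|z|)$ and the boundary values of $h$ is due to Gr\"ohn and Nicolau \cite[Proposition 1]{GN}. The idea of passing through a Hardy space norm at the two exceptional points is also taken from \cite{HWZZ}, where it is implemented by duality. That paper also uses test functions on annuli, and it compares second and fourth moments of random sums. Estimating Bergman-type operators through integral means is standard in the theory of mixed norm spaces; see, e.g., \cite{RS}. Finally, estimate \eqref{eq:LP} below is a dual, fractional form of an inequality of Littlewood and Paley \cite{LP}. Proving such inequalities by interpolation, and testing them on lacunary series, are classical devices; see \cite{Zygmund}.

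Section~\ref{Sec2} sets up notation, and Section~\ref{Sec3} contains the lemma on integral means and two reductions. The bounds for $S$ are proved in Section~\ref{Sec4}. Sections~\ref{Sec5} and~\ref{Sec6} deal with \eqref{eq:P1} and \eqref{eq:P2}. The three theorems above are deduced in Section~\ref{Sec7}, and Section~\ref{Sec8} treats the unit ball.

The constants implicit in $\lesssim$ and $\simeq$ depend only on $a,b,c$, on the exponents involved and, in Section~\ref{Sec8}, on the dimension.

\section{Notations}\label{Sec2}

From now on $a,b,c\in\R$ and $(p,q)\in\OH$ are fixed, and $T,S,\alpha,\beta,\gamma$ are as above. Note that $p>1$ and $q<\infty$. A prime denotes the conjugate exponent.

\subsection{Restriction to circles}

For $z,w\in\overline\D$ we always write
\[
s:=1-|z|^2,\qquad t:=1-|w|^2,\qquad \rho:=|z||w|=\sqrt{(1-s)(1-t)}.
\]
Let $\sigma$ be normalized arc length on the unit circle $\T$, and let $\|\cdot\|_r$ be the norm of $L^r(\T,\sigma)$. For a function $f$ on the disc, set
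\[
f_{[t]}(\xi):=f\big(\sqrt{1-t}\,\xi\big),\quad\xi\in\T,
\qquad\text{so that}\qquad
\int_\D f\,dA=\int_0^1\!\int_\T f_{[t]}\,d\sigma\,dt.
\]

\subsection{Lorentz spaces and types of estimates}

Write $|E|$ for the normalized area of $E\subseteq\D$, and put
\[
\|g\|_{L^{q,\infty}}:=\sup_{\lambda>0}\lambda\,|\{|g|>\lambda\}|^{1/q},
\qquad
\|f\|_{L^{p,1}}:=p\int_0^\infty|\{|f|>\lambda\}|^{1/p}\,d\lambda\quad(p<\infty).
\]
For $\mathcal T\in\{T,S\}$, \emph{weak type $(p,q)$} means boundedness from $L^p(\D)$ to $L^{q,\infty}(\D)$. As in \cite{HWZZ}, \emph{restricted weak type $(p,q)$} means boundedness from $L^{p,1}(\D)$ to $L^{q,\infty}(\D)$ if $p<\infty$, and it means $\sup_E\|\mathcal T\one_E\|_{L^{q,\infty}}<\infty$ if $p=\infty$.

Boundedness is understood to include absolute convergence of the defining integral. For both operators and every $z\in\D$, this convergence is equivalent to $t^bf\in L^1(\D)$. Weak type implies restricted weak type, and either estimate for $S$ implies the same estimate for $T$.

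\subsection{Classical tools}

Apart from elementary inequalities, the proof on the disc uses two textbook theorems; see \cite{Zygmund}.
\begin{itemize}
\item \emph{Riesz--Thorin.} A linear operator of norm at most $M$ from $L^1(\mu)$ to $L^1(\sigma)$ and from $L^2(\mu)$ to $L^2(\sigma)$ has norm at most $M$ from $L^p(\mu)$ to $L^p(\sigma)$ for $1\le p\le2$.
\item \emph{M.~Riesz} \cite{Riesz}. For $1<r<\infty$, uniformly in $0\le\rho<1$,
\begin{equation}\label{eq:Riesz}
\|C_\rho\varphi\|_r\lesssim\|\varphi\|_r,
\qquad\text{where}\quad
C_\rho\varphi(\zeta):=\int_\T\frac{\varphi(\xi)}{1-\rho\zeta\overline\xi}\,d\sigma(\xi).
\end{equation}
\end{itemize}

\section{Preliminaries}\label{Sec3}

\subsection{Integral means}

We have $1-\rho^2=s+t-st\simeq s+t$, and $|1-\rho e^{i\theta}|\simeq1-\rho+|\theta|$ for $|\theta|\le\pi$. Hence, for $s,t\in[0,1]$ not both zero,
\begin{equation}\label{eq:k}
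k(s,t):=\int_\T\frac{d\sigma(\xi)}{|1-\rho\xi|^c}
\simeq\int_0^\pi\frac{d\theta}{(s+t+\theta)^{1+\gamma}}
\simeq
\begin{cases}
(s+t)^{-\gamma},&\gamma>0,\\
\log\frac4{s+t},&\gamma=0,\\
1,&\gamma<0.
\end{cases}
\end{equation}
In particular,
\begin{equation}\label{eq:kappa}
k(s,t)\lesssim(s+t)^{-\kappa}\qquad\text{for each }\kappa\ge\max\{\gamma,0\},\text{ unless }\kappa=\gamma=0.
\end{equation}

The next lemma converts Lorentz norms on the disc into norms on circles.

\begin{lem}\label{lem:means}
Let $f$ and $g$ be measurable on $\D$, and let $h$ be continuous on $\overline\D$.
\begin{enumerate}
\item[(i)] If $q<r<\infty$, then $\displaystyle\|g\|_{L^{q,\infty}}\lesssim\sup_{0<s<1}s^{1/q}\|g_{[s]}\|_r$.
\item[(ii)] If $1<r<p<\infty$, then $\displaystyle\int_0^1t^{1/p}\|f_{[t]}\|_r\,\frac{dt}t\lesssim\|f\|_{L^{p,1}}$.
\item[(iii)] The boundary values of $h$ satisfy $\|h\|_q\le\|s^{-1/q}h\|_{L^{q,\infty}}$.
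\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that the supremum is $1$. By Chebyshev's inequality on each circle,
\[
|\{|g|>\lambda\}|\le\int_0^\infty\min\big\{1,(\lambda^qs)^{-r/q}\big\}\,ds=\frac r{r-q}\,\lambda^{-q}.
\]

(ii) By Minkowski's inequality and the formula $|f|=\int_0^\infty\one_{\{|f|>\lambda\}}\,d\lambda$, we may assume that $f=\one_E$ with $\delta:=|E|>0$. Then $\|f_{[t]}\|_r\le1$ and $\int_0^1\|f_{[t]}\|_r^r\,dt=\delta$. Use the first fact on $(0,\delta)$, and the second, with H\"older's inequality, on $(\delta,1)$. Since $r'>p'$, this gives
\[
\int_0^1t^{-1/p'}\|f_{[t]}\|_r\,dt
\le p\,\delta^{1/p}+\delta^{1/r}\Big(\int_\delta^\infty t^{-r'/p'}\,dt\Big)^{1/r'}
\simeq\delta^{1/p}.
\]

(iii) The substitution $x=\lambda^qs$ gives
\[
\lambda^q\,\big|\{s^{-1/q}|h|>\lambda\}\big|
=\int_\T\int_0^{\lambda^q}\one_{\{x<|h_{[x/\lambda^q]}(\zeta)|^q\}}\,dx\,d\sigma(\zeta).
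\]
As $\lambda\to\infty$, the integrand tends to $1$ wherever $x<|h(\zeta)|^q$. By Fatou's lemma, the lower limit of the right-hand side is at least $\|h\|_q^q$.
\end{proof}

\subsection{Reduction I: Restricted weak type when $p=\infty$}

\begin{prop}\label{prop:infty}
If $\mathcal T\in\{T,S\}$ is of restricted weak type $(\infty,q)$, then it is of weak type $(\infty,q)$.
\end{prop}

\begin{proof}
By linearity it is enough to consider $0\le f<1$. Expand $f=\sum_{j\ge1}2^{-j}\one_{E_j}$ in binary digits. Since $\mathcal T\one_\D$ is defined, dominated convergence gives $\mathcal Tf=\sum_j2^{-j}\mathcal T\one_{E_j}$ pointwise. As $\sum_{j\ge1}2^{-j}(4/3)^j=2$, we obtain
\[
|\{|\mathcal Tf|>2\lambda\}|\le\sum_{j\ge1}\big|\{|\mathcal T\one_{E_j}|>(4/3)^j\lambda\}\big|
\lesssim\lambda^{-q}\sum_{j\ge1}(3/4)^{jq}\lesssim\lambda^{-q}.\qedhere
\]
\end{proof}

\subsection{Reduction II: The necessary conditions}

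For $j,N\ge1$, let $A_j:=\{w:2^{-j-1}<1-|w|^2\le2^{-j}\}$ and define
\[
u_j:=2^{j/p}\one_{A_j},\qquad v_j(w):=w^{2^j}u_j(w),\qquad
U_N:=\sum_{j=1}^Nu_j,\qquad V_N:=\sum_{j=1}^Nv_j.
\]
These are the only test functions we need. The annuli $A_j$ are disjoint and $|A_j|=2^{-j-1}$. So $u_j$ and $v_j$ have norm $\lesssim1$ in $L^p(\D)$, and also in $L^{p,1}(\D)$ if $p<\infty$. Moreover,
\begin{equation}\label{eq:input}
\|V_N\|_{L^p}\le\|U_N\|_{L^p}\lesssim N^{1/p}.
\end{equation}

Write $(1-x)^{-c}=\sum_{m\ge0}d_mx^m$. Then $d_0=1$, and for $\gamma>0$ Stirling's formula gives $d_m\simeq(m+1)^\gamma$. Integrating over each circle first, we find
\[
T(w^mu_j)(z)=s^az^m\,d_m\,2^{j/p}\int_{2^{-j-1}}^{2^{-j}}t^b(1-t)^m\,dt .
\]
Take $m=0$ and $m=2^j$, and note that $1/4\le(1-t)^{2^j}\le1$ on $A_j$. This yields
\begin{align}
Tu_j(z)&\simeq2^{-j\beta}s^a,\label{eq:Tu}\\
Tv_j(z)&=\tau_j\,s^az^{2^j},\qquad\text{where }\tau_j\simeq2^{j(\gamma-\beta)}\text{ if }\gamma>0.\label{eq:Tv}
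\end{align}

\begin{prop}\label{prop:nec}
If $T$ is of restricted weak type $(p,q)$, then \eqref{eq:N} holds. If $T$ is of weak type $(p,q)$, then in addition $\beta>0$.
\end{prop}

\begin{proof}
The functions $Tu_j$ and $Tv_j$ are bounded in $L^{q,\infty}$ uniformly in $j$; for $p=\infty$ this uses Proposition~\ref{prop:infty}. Evaluating \eqref{eq:Tu} on $A_i$ gives
\[
2^{-i\alpha-j\beta}\simeq2^{-j\beta}2^{-ia}|A_i|^{1/q}\lesssim\|Tu_j\|_{L^{q,\infty}}\lesssim1\qquad(i,j\ge1).
\]
Hence $\alpha,\beta\ge0$, which proves \eqref{eq:N} if $\gamma\le0$. If $\gamma>0$, we evaluate \eqref{eq:Tv} on $A_j$, where $|z|^{2^j}\ge1/2$. In the same way we get $2^{j(\gamma-\beta-\alpha)}\lesssim1$, and so $\alpha+\beta\ge\gamma$.

Finally, if $\beta=0$, then $TU_N\simeq Ns^a$ by \eqref{eq:Tu}. Since $p>1$, this and \eqref{eq:input} rule out weak type $(p,q)$.
\end{proof}

\section{Bounds for the positive operator away from the exceptional intersections}\label{Sec4}

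All the bounds that $T$ and $S$ have in common come from one inequality, \eqref{eq:master} below.

\begin{thm}\label{thm:S}
Assume \eqref{eq:N}.
\begin{enumerate}
\item[(i)] If $\beta>0$ and \eqref{eq:P1} does not hold, then $S$ is of weak type $(p,q)$.
\item[(ii)] If $p<\infty$ and \eqref{eq:P2} does not hold, then $S$ is of restricted weak type $(p,q)$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $r$ with $q<r<p$, and let $f\ge0$. In polar coordinates,
\[
(Sf)_{[s]}(\zeta)=s^a\int_0^1t^b\int_\T\frac{f_{[t]}(\xi)}{|1-\rho\zeta\overline\xi|^c}\,d\sigma(\xi)\,dt.
\]
The inner integral is a convolution on $\T$. By Young's inequality, its $L^r$ norm is at most $k(s,t)\|f_{[t]}\|_r$. Lemma~\ref{lem:means}(i) and Minkowski's inequality now give
\begin{equation}\label{eq:master}
\|Sf\|_{L^{q,\infty}}\lesssim\sup_{0<s<1}\int_0^1K(s,t)\,\Phi(t)\,\frac{dt}t,
\end{equation}
where
\[
K(s,t):=s^\alpha t^\beta k(s,t),\qquad\Phi(t):=t^{1/p}\|f_{[t]}\|_r.
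\]

(i) Since $r<p$, we have $\|\Phi\|_{L^p(dt/t)}\le\|f\|_{L^p}$. By H\"older's inequality, it is enough to bound $K(s,\cdot)$ in $L^{p'}((0,1),dt/t)$ uniformly in $s$. If $\alpha>0$, then \eqref{eq:kappa} with $\kappa=\alpha+\beta$ gives
\[
K(s,t)\lesssim\min\{(t/s)^\beta,(s/t)^\alpha\}.
\]
The norm of the right-hand side in $L^{p'}((0,\infty),dt/t)$ is finite and independent of $s$. If $\alpha=0$, then $\beta>\max\{\gamma,0\}$, because \eqref{eq:P1} is excluded. Choosing $\kappa$ strictly between these two numbers, we get $K(s,t)\lesssim t^{\beta-\kappa}$, which lies in $L^{p'}((0,1),dt/t)$.

(ii) As \eqref{eq:P2} is excluded, \eqref{eq:kappa} applies with $\kappa=\alpha+\beta$ and shows that $K\lesssim1$. By Lemma~\ref{lem:means}(ii), the right-hand side of \eqref{eq:master} is then $\lesssim\|f\|_{L^{p,1}}$.
\end{proof}

\section{Weak-type bounds at the critical--horizontal intersection and the threshold $p=2$}\label{Sec5}

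\begin{thm}\label{thm:P1}
Assume \eqref{eq:P1}.
\begin{enumerate}
\item[(i)] The operator $S$ is not of weak type $(p,q)$.
\item[(ii)] If $2<p\le\infty$, then $T$ is not of weak type $(p,q)$.
\item[(iii)] If $p\le2$, then $T$ is of weak type $(p,q)$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:P1}, (i): Radial test functions}

Whenever $\alpha=0$, we have $Su_j=s^{-1/q}h_j$ with $h_j:=S_{0,b,c}u_j$. The function $h_j$ is continuous on $\overline\D$, since $u_j$ is bounded and has compact support in $\D$. On $\T$ it is constant, and by \eqref{eq:k},
\begin{equation}\label{eq:Su}
h_j\big|_\T=2^{j/p}\int_{2^{-j-1}}^{2^{-j}}t^b\,k(0,t)\,dt\simeq2^{-j\beta}k(0,2^{-j}).
\end{equation}
For $\beta=\gamma>0$ this is $\simeq1$. Lemma~\ref{lem:means}(iii), applied to $h_1+\dots+h_N$, gives $\|SU_N\|_{L^{q,\infty}}\gtrsim N$. Since $p>1$, the claim follows from \eqref{eq:input}. \qed

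\subsection{Proof of Theorem \ref{thm:P1}, (ii): Lacunary test functions}\label{sub:lac}

By \eqref{eq:Tv},
\[
TV_N=s^{-1/q}h,\qquad h(z):=\sum_{j=1}^N\tau_jz^{2^j},\qquad\tau_j\simeq1.
\]
Thus $\|h\|_2^2\simeq N$. The integers $2^i+2^j$ with $i\le j$ are distinct, so Parseval's identity for $h^2$ gives
\begin{equation}\label{eq:four}
\|h\|_4^4=\sum_j|\tau_j|^4+4\sum_{i<j}|\tau_i\tau_j|^2\le2\Big(\sum_j|\tau_j|^2\Big)^2\lesssim N^2.
\end{equation}
By Lemma~\ref{lem:means}(iii) and H\"older's inequality,
\[
\|TV_N\|_{L^{q,\infty}}\ge\|h\|_q\ge\|h\|_1\ge\frac{\|h\|_2^3}{\|h\|_4^2}\gtrsim N^{1/2}.
\]
Since $p>2$, the claim follows from \eqref{eq:input}. \qed

\subsection{Proof of Theorem \ref{thm:P1}, (iii): Interpolation between $L^1$ and $L^2$}\label{sub:int}

Let $d\mu(w):=dA(w)/t$. For fixed $0<s<1$, define
\[
R_sF(\zeta):=\int_0^1t^\gamma\int_\T\frac{F_{[t]}(\xi)}{(1-\rho\zeta\overline\xi)^c}\,d\sigma(\xi)\,\frac{dt}t,\qquad\zeta\in\T.
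\]
The integral converges absolutely for $F\in L^1(\mu)+L^2(\mu)$, because $\rho\le\sqrt{1-s}$ and $\gamma>0$. We claim that, uniformly in $s$,
\begin{equation}\label{eq:LP}
\|R_sF\|_p\lesssim\|F\|_{L^p(\mu)}.
\end{equation}
By the Riesz--Thorin theorem, it suffices to prove this with the exponents $1$ and $2$ in place of $p$.

The $L^1$ bound follows from Fubini's theorem, since $t^\gamma k(s,t)\lesssim1$ by \eqref{eq:k}. For the $L^2$ bound, expand the kernel to get
\[
R_sF(\zeta)=\sum_{m\ge0}\zeta^m\,d_m\int_0^1t^\gamma\rho^m\,\widehat{F_{[t]}}(m)\,\frac{dt}t.
\]
By Parseval's identity, the Cauchy--Schwarz inequality and $\rho^2\le1-t$,
\[
\|R_sF\|_2^2\le\sum_{m\ge0}\Big(d_m^2\int_0^1t^{2\gamma-1}(1-t)^m\,dt\Big)\int_0^1\big|\widehat{F_{[t]}}(m)\big|^2\,\frac{dt}t.
\]
The beta integral is $\simeq(m+1)^{-2\gamma}$, so the factor in parentheses is $\simeq1$. Bessel's inequality on each circle then bounds the sum by a constant times $\|F\|_{L^2(\mu)}^2$. This proves \eqref{eq:LP}.

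Now let $f\in L^p(\D)$ and put $F:=t^{1/p}f$, so that $\|F\|_{L^p(\mu)}=\|f\|_{L^p}$. By \eqref{eq:P1} we have $a=-1/q$ and $b=\gamma-1+1/p$. Hence $s^{1/q}(Tf)_{[s]}=R_sF$. Lemma~\ref{lem:means}(i) with $r=p$ gives
\[
\|Tf\|_{L^{q,\infty}}\lesssim\sup_{0<s<1}\|R_sF\|_p\lesssim\|f\|_{L^p},
\]
as required. \qed

\section{Restricted weak-type bounds at the common point of the three lines}\label{Sec6}

\begin{thm}\label{thm:P2}
Assume \eqref{eq:P2} and $p<\infty$.
\begin{enumerate}
\item[(i)] The operator $S$ is not of restricted weak type $(p,q)$.
\item[(ii)] The operator $T$ is of restricted weak type $(p,q)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For $\beta=\gamma=0$, the constant in \eqref{eq:Su} is $\simeq j$ by \eqref{eq:k}. Lemma~\ref{lem:means}(iii) gives $\|Su_j\|_{L^{q,\infty}}\gtrsim j$, whereas $\|u_j\|_{L^{p,1}}\lesssim1$.

(ii) Here $a=-1/q$, $b=1/p-1$ and $c=1$. Fix $q<r<p$ and $f\in L^{p,1}(\D)$. By Lemma~\ref{lem:means}(ii), $t^bf\in L^1(\D)$. So $Tf$ is defined, and
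\[
s^{1/q}(Tf)_{[s]}=\int_0^1t^{1/p}\,C_\rho f_{[t]}\,\frac{dt}t.
\]
Apply Lemma~\ref{lem:means}(i), Minkowski's inequality and \eqref{eq:Riesz}, and then Lemma~\ref{lem:means}(ii):
\[
\|Tf\|_{L^{q,\infty}}\lesssim\int_0^1t^{1/p}\|f_{[t]}\|_r\,\frac{dt}t\lesssim\|f\|_{L^{p,1}}.\qedhere
\]
\end{proof}

\section{Assembling the pieces}\label{Sec7}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Recall that every estimate for $S$ passes to $T$. Part (a) is then the combination of Proposition~\ref{prop:nec}, Theorem~\ref{thm:S}(i) and Theorem~\ref{thm:P1}. Part (b) is the combination of Proposition~\ref{prop:nec}, Theorem~\ref{thm:S}(ii) and Theorem~\ref{thm:P2}. Part (c) is Proposition~\ref{prop:infty}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}]
By Theorem~\ref{thm:class}(a), a point $(p,q)\in\OH$ is a weak-type Forelli--Rudin pair exactly when \eqref{eq:P1} holds and $p\le2$, that is, when
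\begin{equation}\label{eq:wpair}
c>1,\qquad(1/p,1/q)=(2-c+b,-a),\qquad p\le2.
\end{equation}
In particular no such pair has $p=\infty$. By parts (b) and (c), a point $(p,q)\in\OH$ is therefore a restricted weak-type Forelli--Rudin pair exactly when \eqref{eq:P2} holds and $p<\infty$, that is, when
\begin{equation}\label{eq:rpair}
c=1,\qquad(1/p,1/q)=(b+1,-a),\qquad p<\infty.
\end{equation}
Since membership in $\OH$ means $0\le1/p<1/q\le1$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
The restrictions on $p$ are necessary by \eqref{eq:wpair} and \eqref{eq:rpair}. Conversely, let $(p,q)\in\OH$. If $p\le2$, then $(a,b,c)=(-1/q,\,1/p,\,2)$ satisfies \eqref{eq:wpair}. If $p<\infty$, then $(a,b,c)=(-1/q,\,1/p-1,\,1)$ satisfies \eqref{eq:rpair}.
\end{proof}

\section{Further remark: the unit ball}\label{Sec8}

An extension to the unit ball $\B_n\subset\C^n$ is outlined in the last section of \cite{HWZZ}. Our argument gives it as well. Define $T$ and $S$ on $\B_n$ by replacing $z\overline w$ with $\langle z,w\rangle$, and $dA$ with normalized volume measure $dV$.

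\begin{thm}
Theorem~\ref{thm:class} holds on $\B_n$, with $\alpha,\beta$ as in \eqref{eq:abg} and $\gamma:=c-n$.
\end{thm}

\begin{proof}
Let $\sigma$ now be normalized surface measure on $\partial\B_n$. Four changes are needed.

\smallskip
\noindent\emph{Polar coordinates.} We have $dV=d\sigma\,d\nu(t)$ with $d\nu(t)=n(1-t)^{n-1}dt$, and all radial integrals are taken with respect to $\nu$. The upper bounds persist because $d\nu\le n\,dt$. The estimates for the test functions persist because $d\nu\simeq dt$ on $(0,1/2]$. In the proof of Lemma~\ref{lem:means}(iii), the integrand acquires a factor that tends to $n\ge1$.

\smallskip
\noindent\emph{Operators on spheres.} The integral $k(s,t):=\int|1-\rho\langle\zeta,\xi\rangle|^{-c}\,d\sigma(\xi)$ does not depend on $\zeta\in\partial\B_n$. By \cite[Proposition 1.4.10]{Rudin}, it has the size given in \eqref{eq:k} if $\gamma\ge0$, and it is bounded if $\gamma<0$. This is all that we used. The kernel is symmetric, so Schur's test with constant test functions replaces Young's inequality. Estimate \eqref{eq:Riesz} for the kernel $(1-\rho\langle\zeta,\xi\rangle)^{-n}$ is the Kor\'anyi--V\'agi theorem \cite[Theorem 6.3.1]{Rudin}.

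\smallskip
\noindent\emph{Fourier expansion.} Let $\Pi_m$ be the orthogonal projection of $L^2(\sigma)$ onto the holomorphic homogeneous polynomials of degree $m$. Its kernel is $\frac{(n)_m}{m!}\langle\zeta,\xi\rangle^m$, where $(x)_m=x(x+1)\cdots(x+m-1)$. Hence
\[
\int_{\partial\B_n}\frac{\varphi(\xi)\,d\sigma(\xi)}{(1-\rho\langle\zeta,\xi\rangle)^c}=\sum_{m\ge0}d_m\rho^m\,\Pi_m\varphi(\zeta),\qquad d_m:=\frac{(c)_m}{(n)_m}.
\]
Again $d_0=1$, and $d_m\simeq(m+1)^\gamma$ if $\gamma>0$. So \eqref{eq:Tu} holds, and Section~\ref{sub:int} applies with $\|\Pi_mF_{[t]}\|_2$ in place of $|\widehat{F_{[t]}}(m)|$.

\smallskip
\noindent\emph{Test functions.} By a theorem of Ryll and Wojtaszczyk \cite{RW}, there is $\varepsilon=\varepsilon(n)>0$ such that, for every $m$, some holomorphic homogeneous polynomial $W_m$ of degree $m$ satisfies $\|W_m\|_\infty\le1$ and $\|W_m\|_2\ge\varepsilon$ on $\partial\B_n$. Put $v_j:=W_{2^j}u_j$. Then \eqref{eq:input} holds, and so does \eqref{eq:Tv} with $W_{2^j}(z)$ in place of $z^{2^j}$. Since $\sigma\{|W_m|\ge\varepsilon/2\}\ge3\varepsilon^2/4$, we have $|W_{2^j}|\ge\varepsilon/4$ on a fixed proportion of $A_j$. This is enough for Proposition~\ref{prop:nec}.

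In Section~\ref{sub:lac} we now have $h=\sum_{j\le N}\tau_jW_{2^j}$, and $\|h\|_2^2\simeq N$ by orthogonality. For each $\zeta\in\partial\B_n$, the computation \eqref{eq:four} applies to the function $\theta\mapsto h(e^{i\theta}\zeta)$, whose coefficients $\tau_jW_{2^j}(\zeta)$ are uniformly bounded. Averaging over $\zeta$ gives $\|h\|_4^4\lesssim N^2$. The rest of the proof is unchanged.
\end{proof}

\end{document}
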